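\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esslim}{ess\,lim}

\title[One-sided H\"older regularity by a maximum principle]
{One-sided H\"older regularity for negative order dispersive equations by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
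We give a short proof of the theorem of M{\ae}hlen and Xue that entropy solutions of negative order dispersive equations with $L^2$ data are one-sided H\"older continuous, with the same exponents and constants. The estimate comes from a single application of the maximum principle to $u(t,x)-u(t,y)$ for the viscous equation. It also supplies the compactness needed for global well-posedness in $L^2$, which we reprove.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the Cauchy problem
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&u_t+\tfrac12(u^2)_x=K\ast u, &&(t,x)\in\R^+\times\R,\\
&u(0,x)=u_0(x), &&x\in\R,
\end{aligned}\right.
\end{equation}
where $u_0\in L^2(\R)$ and the real kernel $K\in L^1(\R)$ is odd. It covers the dispersive terms $(G\ast u)_x$ with $G\in W^{1,1}(\R)$ even; the choice $G=-\frac12e^{-|x|}$ gives the Burgers--Poisson equation. We write $\|\cdot\|_p$ for the norm of $L^p(\R)$ and set $\kappa\coloneqq\|K\|_1$.

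\subsection{Outline of main results}
M{\ae}hlen and Xue \cite{MX} proved that \eqref{eq:main} is globally well-posed in $L^2(\R)$, and that its solutions obey one-sided H\"older conditions with explicit coefficients that decrease in time. These results are stated below as Theorems \ref{thm:wp} and \ref{thm:holder}. Our contribution is a simpler proof of both.

The central step is Proposition \ref{prop:barrier}. We add viscosity and look at the first time that $u(t,x)-u(t,y)$ touches an explicit barrier $b(t)(x-y)^\alpha$. At that time the barrier is still valid, so together with the $L^2$ bound it controls the oscillation of $u$. This in turn controls both the dispersive term and the distance $x-y$. The viscous term has a favourable sign, and the nonlinearity then pushes the difference down faster than the barrier descends, which is absurd.

The same estimate turns weak convergence into pointwise convergence. One compactness argument therefore yields existence, time continuity and stability, directly for $L^2$ data. No operator splitting, characteristics or $BV$ theory are needed, and no result of \cite{MX} is assumed.

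\subsection{Earlier work}
For $K=0$ the one-sided estimate is Ole\u{\i}nik's \cite{Ol}. Grunert and Nguyen \cite{GN} proved a one-sided Lipschitz bound for the Burgers--Poisson equation with $L^1$ data, and Bressan and Nguyen \cite{BN} constructed global $L^2$ entropy solutions of the Burgers--Hilbert equation. Ftaka and Nguyen \cite{FN} recently treated convex fluxes and singular kernels by flux splitting and generalized characteristics. They include an Ole\u{\i}nik-type estimate for $L^1$ data and a class of integrable kernels.

The proof in \cite{MX}, the only one of Theorem \ref{thm:holder} known to us, follows a modulus of growth through a splitting scheme. Each Burgers step is analysed along backward characteristics. The resulting modulus is brought back to a power, and the recursion for its coefficient is compared with a differential equation. We keep from that paper the idea of closing the estimate by the $L^2$ norm, together with the two elementary inequalities of Lemma \ref{lem:static}. The balance of terms at our touching point is the one expressed by their differential equation. A tightness bound like \eqref{eq:tail} is also used there.

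Applying the maximum principle to $u(t,x)-u(t,y)$ goes back to Kru\v{z}kov \cite{Kr67}; see also Andrews and Clutterbuck \cite{AC}. The first-touching argument for nonlocal equations is that of Kiselev, Nazarov and Volberg \cite{KNV}, applied to the fractal Burgers equation in \cite{KNS}. In those works the regularity comes from diffusion. Here the modulus is one-sided and the regularity comes from the transport term, as in Ole\u{\i}nik's estimate, so the bound is independent of the viscosity. Uniqueness rests, as usual, on Kru\v{z}kov's doubling of variables \cite{Kr70}.

\subsection{The entropy formulation}\label{sec:entropy}
An entropy pair $(\eta,q)$ consists of a smooth convex function $\eta$ and a function $q$ with $q'(u)=u\eta'(u)$.

\begin{definition}\label{def:entropy}
A measurable function $u$ is an \emph{entropy solution} of \eqref{eq:main} if
\begin{enumerate}
\item $t^{1/3}u$ is essentially bounded on $(0,T)\times\R$ for every $T>0$;
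\item $\eta(u)_t+q(u)_x\le\eta'(u)\,K\ast u$ in $\mathcal D'(\R^+\times\R)$ for every entropy pair;
\item $\esslim_{t\searrow0}\int_\R|u(t,x)-u_0(x)|e^{-|x|}\dd x=0$.
\end{enumerate}
\end{definition}

In \cite{MX}, entropy solutions are first defined for bounded data. They are required to be bounded on each strip $(0,T)\times\R$, to satisfy (2), and to attain $u_0$ in $L^1_\loc$. Such functions satisfy Definition \ref{def:entropy}. Solutions with general $L^2$ data are then defined by continuous extension of the solution map. By Theorem \ref{thm:wp}, our solutions coincide with theirs in both cases.

\subsection{A fractional variation}
As in \cite{MX}, the regularity of the kernel is measured by
\[
\kappa_s\coloneqq|K|_{TV^s}\coloneqq\sup_{h>0}h^{-s}\|K(\cdot+h)-K\|_1,\qquad s\in[0,1].
\]
Directly from the definition, $\kappa_0\le2\kappa$ and $\kappa_s\le\kappa_0^{1-s}\kappa_1^{s}$.

\section{Main results}
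The first theorem contains Theorem 2.1 and Corollary 2.2 of \cite{MX}. It is proved in Section \ref{sec:wp}.

\begin{theorem}[Global $L^2$ well-posedness]\label{thm:wp}
For each $u_0\in L^2(\R)$, problem \eqref{eq:main} has exactly one entropy solution $u$. The map $S\colon(t,u_0)\mapsto u(t)$ is jointly continuous from $[0,\infty)\times L^2(\R)$ to $L^2(\R)$, and for all $t\ge0$
\begin{equation}\label{eq:bounds}
\|u(t)\|_2\le\|u_0\|_2,\qquad \|u(t)\|_\infty\le e^{\kappa t}\|u_0\|_\infty,
\end{equation}
the second bound being of interest when $u_0$ is bounded.
\end{theorem}

The second is Theorem 2.3 of \cite{MX}. It is proved in Section \ref{sec:holder}.

\begin{theorem}[One-sided H\"older regularity]\label{thm:holder}
Let $u$ be the entropy solution with data $u_0\in L^2(\R)$, and suppose that $|K|_{TV^s}<\infty$ for some $s\in[0,1]$. For every $t>0$, the function $u(t)$ has a left-continuous representative, and this satisfies
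\begin{equation}\label{eq:holder}
u(t,x)-u(t,y)\le a(t)(x-y)^{\frac{1+s}{2}}\qquad\text{for all }x\ge y,
\end{equation}
where
\begin{equation}\label{eq:a}
a(t)=C_1(s)|K|_{TV^s}^{\frac{2+s}{3+2s}}\|u_0\|_2^{\frac{1+s}{3+2s}}
+C_2(s)\frac{\|u_0\|_2^{\frac{1-s}{3}}}{t^{\frac{2+s}{3}}}
\end{equation}
and
\[
C_1(s)=\frac{2^{\frac{3+s}{6+4s}}[(2+s)(3+s)]^{\frac{1+s}{6+4s}}}{1+s},\qquad
C_2(s)=\frac{2^{\frac{4+2s}{3+3s}}(2+s)^{\frac{5+s}{6}}(3+s)^{\frac{1-s}{6}}}{2^{\frac{1-s}{6}}3^{\frac{2+s}{3}}(1+s)}.
\]
\end{theorem}

\section{Well-posedness of entropy solutions}\label{sec:wp}
We prove uniqueness, introduce the viscous approximation, and pass to the limit. The last step uses Proposition \ref{prop:barrier}. That proposition concerns viscous solutions only and needs nothing from this section except Lemma \ref{lem:viscous}, so it may be read first.

\subsection{Uniqueness of entropy solutions}
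\begin{proposition}\label{prop:unique}
Two entropy solutions $u,v$ with the same data agree a.e.
\end{proposition}

\begin{proof}
The function $w=|u-v|$ satisfies Kru\v{z}kov's inequality
\begin{equation}\label{eq:kato}
w_t+\big(\tfrac12(u+v)w\big)_x\le|K|\ast w\qquad\text{in }\mathcal D'(\R^+\times\R).
\end{equation}
We recall why. The entropies $\sqrt{(u-k)^2+\delta^2}$ give, as $\delta\to0$,
\[
|u-k|_t+\big(\tfrac12(u+k)|u-k|\big)_x\le\sgn(u-k)\,K\ast u,\qquad k\in\R.
\]
Take $k=v(\tau,y)$ here, and $k=u(t,x)$ in the same inequality for $v(\tau,y)$. Add the two and test against $\varphi(t,x)\rho_\delta(t-\tau,x-y)$, where $\varphi\ge0$ is a test function and $\rho_\delta$ a mollifier. The derivatives of $\rho_\delta$ cancel, and the sources sum to at most $|(K\ast u)(t,x)-(K\ast v)(\tau,y)|$. Translation is continuous in $L^1_\loc$, so $\delta\to0$ gives \eqref{eq:kato}.

Fix $T>0$ and choose $C$ with $|u|,|v|\le Ct^{-1/3}$ for $t<T$. Set
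\[
z(t,x)=\int_\R e^{-|x-y|}w(t,y)\dd y,\qquad Z(t)=\sup_xz(t,x)\le4Ct^{-1/3}.
\]
As $w$ is bounded away from $t=0$, we may convolve \eqref{eq:kato} in space with $e^{-|x|}$. The derivative of this weight has the weight itself as absolute value. Hence, for each fixed $x$,
\[
\partial_tz(t,x)\le(Ct^{-1/3}+\kappa)Z(t)\qquad\text{in }\mathcal D'(0,T).
\]
The right-hand side is integrable, and $\esslim_{t\searrow0}z(t,x)=0$ by Definition \ref{def:entropy}(3). Integrating and taking the supremum over rational $x$, which suffices as $z(t,\cdot)$ is continuous, we get
\[
Z(t)\le\int_0^t(C\tau^{-1/3}+\kappa)Z(\tau)\dd\tau\qquad\text{for a.e. }t<T.
\]
Gr\"onwall's inequality gives $Z=0$ a.e.
\end{proof}

\subsection{The viscous approximation}
For $\e\in(0,1]$ and $f\in C_c^\infty(\R)$, consider
\begin{equation}\label{eq:viscous}
u_t+uu_x=K\ast u+\e u_{xx},\qquad u(0)=f.
\end{equation}

\begin{lemma}\label{lem:viscous}
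Problem \eqref{eq:viscous} has a solution $u\in C([0,\infty),H^3)\cap C^1([0,\infty),H^1)$. It obeys \eqref{eq:bounds} with $f$ in place of $u_0$, and for every entropy pair
\begin{equation}\label{eq:ventropy}
\eta(u)_t+q(u)_x\le\eta'(u)\,K\ast u+\e\eta(u)_{xx}.
\end{equation}
\end{lemma}

\begin{proof}
The space $H^3$ is an algebra, and $\partial_xe^{\e t\partial_x^2}$ has norm at most $(\e t)^{-1/2}$ on it. The contraction principle applied to Duhamel's formula thus gives a local solution in the stated class. Since $\|u^2\|_{H^3}\lesssim\|u\|_\infty\|u\|_{H^3}$, the same formula and Gr\"onwall's inequality with kernel $(t-\tau)^{-1/2}$ show that the solution continues as long as $\|u\|_\infty$ stays bounded.

Multiplying \eqref{eq:viscous} by $\eta'(u)$ and discarding $-\e\eta''(u)u_x^2$ gives \eqref{eq:ventropy}. For $\eta(u)=u^p$ with $p$ even, integration yields
\[
\frac{\mathrm d}{\mathrm dt}\|u\|_p^p\le p\int_\R u^{p-1}K\ast u\dd x\le p\kappa\|u\|_p^p.
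\]
When $p=2$ the integral vanishes, because $K$ is odd. This is the $L^2$ bound. Integrating in time and letting $p\to\infty$ gives the $L^\infty$ bound, and with it global existence.
\end{proof}

We call this $u$ the \emph{viscous solution} with parameters $(\e,f)$. It solves \eqref{eq:viscous} pointwise. Moreover, uniformly on bounded time intervals, $u$ and $u_x$ are bounded and $u\to0$ as $|x|\to\infty$.

\subsection{Existence, $L^2$ continuity and stability}
Let $u$ be a viscous solution with $\|f\|_2\le\mu$, where $\mu>0$. The case $s=0$ of Proposition \ref{prop:barrier} gives
\begin{equation}\label{eq:apriori}
|u(t,x)|\le m(t),\qquad u(t,x)-u(t,y)\le m(t)^2\sqrt{x-y}\quad(x\ge y),
\end{equation}
where $m(t)=C(1+t^{-1/3})$ and $C$ depends only on $\kappa$ and $\mu$.

We also need to control the tails of $u$. Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$, and put $\chi_R=\chi(\cdot/R)$. Since $K$ is odd,
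\[
2\int\chi_Ru\,K\ast u\dd x=\iint K(x-y)\big(\chi_R(x)-\chi_R(y)\big)u(t,x)u(t,y)\dd x\dd y.
\]
Multiplying \eqref{eq:ventropy} for $\eta(u)=u^2$ by $\chi_R$ and integrating, we therefore find for $R\ge1$
\[
\frac{\mathrm d}{\mathrm dt}\int\chi_Ru^2\dd x\le C_\chi\mu^2\bigg[\frac{m(t)+1}{R}+\int|K(z)|\min\Big\{1,\frac{|z|}{R}\Big\}\dd z\bigg].
\]
As $m$ is integrable near $0$, it follows that
\begin{equation}\label{eq:tail}
\int_{|x|>2R}u(t)^2\dd x\le\int_{|x|>R}f^2\dd x+r_T(R)\qquad(0\le t\le T),
\end{equation}
where $r_T$ does not depend on $(\e,f)$, and $r_T(R)\to0$ as $R\to\infty$.

\begin{proposition}\label{prop:limit}
Let $u_k$ be viscous solutions with parameters $(\e_k,f_k)$, where $\e_k\to0$ and $f_k\to u_0$ in $L^2(\R)$. Then $u_k$ converges in $C([0,T],L^2)$, for every $T$, to an entropy solution with data $u_0$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:unique} it is enough to find such a limit along a subsequence of any given subsequence. Fix $\mu>\sup_k\|f_k\|_2$. For $\varphi\in C_c^\infty(\R)$, the equation and the $L^2$ bound show that the functions $t\mapsto\int u_k(t)\varphi\dd x$ are uniformly Lipschitz. By the Arzel\`a--Ascoli theorem and a diagonal argument, we may pass to a subsequence and find $u\colon[0,\infty)\to L^2(\R)$ with $u(0)=u_0$ such that
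\[
v_k\coloneqq u_k(t_k)\rightharpoonup v\coloneqq u(t)\quad\text{in }L^2(\R)\qquad\text{whenever }t_k\to t.
\]
We claim that this convergence is strong. If $t=0$, this holds because $\limsup\|v_k\|_2\le\lim\|f_k\|_2=\|v\|_2$. If $t>0$, averaging \eqref{eq:apriori} gives, for large $k$ and with $A=m(t/2)^2$,
\[
\frac1\delta\int_x^{x+\delta}v_k\dd y-A\sqrt\delta\le v_k(x)\le\frac1\delta\int_{x-\delta}^xv_k\dd y+A\sqrt\delta .
\]
Letting $k\to\infty$ and then $\delta\to0$ shows that $v_k\to v$ at every Lebesgue point of $v$. Since $|v_k|\le m(t/2)$, the convergence holds in $L^2_\loc(\R)$, and by \eqref{eq:tail} in $L^2(\R)$.

Thus $u_k(t_k)\to u(t)$ in $L^2(\R)$ whenever $t_k\to t$. This is equivalent to $u$ being continuous and $u_k\to u$ locally uniformly in time. In particular $u$ has property (3) of Definition \ref{def:entropy}. Property (1) follows from \eqref{eq:apriori}. Property (2) follows from \eqref{eq:ventropy}, since the $u_k$ are uniformly bounded on the support of any test function.
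\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Cutting off and mollifying $u_0$ gives $f_k\in C_c^\infty(\R)$ with $f_k\to u_0$ in $L^2(\R)$ and $\|f_k\|_p\le\|u_0\|_p$ for $p=2,\infty$. Propositions \ref{prop:unique} and \ref{prop:limit} and Lemma \ref{lem:viscous} now give existence, uniqueness, continuity in time and \eqref{eq:bounds}.

For joint continuity, let $u_{0,k}\to u_0$ in $L^2(\R)$. By Proposition \ref{prop:limit} there are viscous solutions $u_k$ with $\e_k\le1/k$ and
\[
\sup_{0\le t\le k}\|u_k(t)-S(t,u_{0,k})\|_2\le1/k.
\]
Their data converge to $u_0$, so the same proposition gives $u_k\to S(\cdot,u_0)$. Hence $S(\cdot,u_{0,k})\to S(\cdot,u_0)$ in $C([0,T],L^2)$ for every $T$.
\end{proof}

\section{One-sided H\"older regularity for entropy solutions}\label{sec:holder}
Until the final proof, we fix $\mu>0$ and $s\in[0,1)$ with $\kappa_s<\infty$, and set
\begin{equation}\label{eq:N}
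\alpha=\frac{1+s}{2},\qquad N=2^{\frac{3+s}{1+s}}\frac{(2+s)(3+s)}{(1+s)^2}\,\mu^2 .
\end{equation}

\subsection{Preliminary results}
Write $\osc v=\sup v-\inf v$ and $v_\pm=\max\{\pm v,0\}$.

\begin{lemma}\label{lem:static}
Let $b>0$, and let $v$ be continuous with $\|v\|_2\le\mu$ and $v(x)-v(y)\le b(x-y)^\alpha$ for $x\ge y$. Then
\[
(\osc v)^{2+s}\le N^\alpha b,\qquad
|(K\ast v)(x)-(K\ast v)(y)|\le\tfrac12\kappa_s|x-y|^s\osc v .
\]
\end{lemma}

\begin{proof}
Suppose $D=v(x_1)-v(x_2)>0$, with $x_1,x_2$ in either order. For $h>0$,
\[
D-2bh^\alpha\le v(x_1-h)-v(x_2+h)\le v_+(x_1-h)+v_-(x_2+h).
\]
Squaring the positive part and integrating in $h$ gives
\[
D^2\Big(\frac{D}{2b}\Big)^{1/\alpha}\int_0^1(1-r^\alpha)^2\dd r\le2\|v_+\|_2^2+2\|v_-\|_2^2\le2\mu^2 .
\]
The integral equals $\frac{(1+s)^2}{(2+s)(3+s)}$, so $D^{2+1/\alpha}\le Nb^{1/\alpha}$. This is the first inequality. For the second, note that $K(x-\cdot)-K(y-\cdot)$ has mean zero and $L^1$ norm at most $\kappa_s|x-y|^s$. Integrate it against $v-\frac12(\sup v+\inf v)$.
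\end{proof}

\subsection{The maximum principle}
Define $M_\infty\ge0$ and the positive functions $M,b$ by
\begin{equation}\label{eq:barrier}
M_\infty^{3+2s}=\frac{\kappa_sN^{1+s}}{1+s},\qquad
M(t)^3=M_\infty^3+\frac{(2+s)N}{3\alpha t},\qquad
b(t)=\frac{M(t)^{2+s}}{N^\alpha}.
\end{equation}
Thus $M(t)$ is the bound on the oscillation that Lemma \ref{lem:static} attaches to $b(t)$. The function $b$ is decreasing and $b(0+)=\infty$. Since $tM(t)^3$ is nondecreasing, so is $t^{(2+s)/3}b(t)$, whence
\begin{equation}\label{eq:slow}
\frac{b'}{b}\ge-\frac{2+s}{3t}=-\frac{\alpha}{N}\big(M^3-M_\infty^3\big).
\end{equation}

\begin{proposition}\label{prop:barrier}
Every viscous solution with $\|f\|_2\le\mu$ satisfies, for $t>0$ and $x\ge y$,
\[
u(t,x)-u(t,y)\le b(t)(x-y)^\alpha,\qquad\|u(t)\|_\infty\le M(t).
\]
\end{proposition}

\begin{proof}
As $u(t)$ vanishes at infinity, $\|u(t)\|_\infty\le\osc u(t)$. The second bound thus follows from the first and Lemma \ref{lem:static}. To prove the first, fix $T>0$, write $h=x-y$, and let
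\begin{gather*}
\Phi(t,x,y)=u(t,x)-u(t,y)-b(t)h^\alpha,\\
\Gamma=\{(t,x,y):0<t\le T,\ h>0,\ \Phi\ge0\}.
\end{gather*}
We show that $\Gamma$ is empty.

First, $\Gamma$ is compact. Indeed, for some constant $L$ its points satisfy
\[
b(T)h^\alpha\le b(t)h^\alpha\le u(t,x)-u(t,y)\le L\min\{h,1\}.
\]
Since $b(0+)=\infty$ and $0<\alpha<1$, this keeps $t$ away from $0$, and $h$ away from $0$ and $\infty$. Then $u(t,x)-u(t,y)$ is bounded below by a positive constant, and the uniform decay of $u$ confines $x$ and $y$ to a bounded set.

If $\Gamma$ is not empty, choose $(t,x,y)\in\Gamma$ with $t$ minimal. Then $\Phi<0$ at all earlier times. By continuity $\Phi(t,\cdot,\cdot)\le0$, with equality at $(x,y)$. Lemma \ref{lem:static} therefore applies to $u(t)$ and gives $\osc u(t)\le M$; from now on $b$ and $M$ are evaluated at $t$. At the chosen point we have $\Phi_t\ge0$, $\Phi_x=\Phi_y=0$ and $\Phi_{xx},\Phi_{yy}\le0$. As $h^\alpha$ is strictly concave, it follows that
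\[
u_x(t,x)=u_x(t,y)=\alpha bh^{\alpha-1},\qquad u_{xx}(t,x)<0<u_{xx}(t,y).
\]
The transport terms of \eqref{eq:viscous} at $x$ and $y$ thus differ by $bh^\alpha\cdot\alpha bh^{\alpha-1}=\alpha b^2h^s$. Using Lemma \ref{lem:static} for the dispersive terms, we obtain
\[
b'h^\alpha\le u_t(t,x)-u_t(t,y)<-\alpha b^2h^s+\tfrac12\kappa_sMh^s .
\]
By \eqref{eq:barrier}, $\frac12\kappa_sM=\alpha b^2(M_\infty/M)^{3+2s}\le\alpha b^2(M_\infty/M)^3$. Dividing by $bh^\alpha$ gives
\begin{equation}\label{eq:fast}
\frac{b'}{b}<-\alpha bh^{\alpha-1}\Big(1-\frac{M_\infty^3}{M^3}\Big).
\end{equation}
Finally, $bh^\alpha=u(t,x)-u(t,y)\le M=b(N/M^2)^\alpha$. Hence $h\le N/M^2$, and so $bh^{\alpha-1}\ge M^3/N$. Inserting this in \eqref{eq:fast} contradicts \eqref{eq:slow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
We may assume $\mu\coloneqq\|u_0\|_2>0$. Let first $s<1$. Since $r\mapsto r^{(2+s)/3}$ is subadditive,
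\begin{equation}\label{eq:ba}
b(t)\le N^{-\alpha}M_\infty^{2+s}+N^{-\alpha}\Big(\frac{(2+s)N}{3\alpha t}\Big)^{\frac{2+s}{3}}=a(t);
\end{equation}
the arithmetic behind the equality is recorded in Appendix \ref{app}. Approximate $u$ by viscous solutions with $\|f_k\|_2\le\mu$, and fix $t>0$. By Propositions \ref{prop:limit} and \ref{prop:barrier}, the function $v=u(t)$ is bounded and satisfies \eqref{eq:holder} for all $x\ge y$ in a set $E$ of full measure.

For any $x\in\R$ and $y\in E$ with $y<x$, we then have
\[
\limsup_{E\ni z\nearrow x}v(z)\le v(y)+a(t)(x-y)^\alpha.
\]
Taking the lower limit as $y\nearrow x$ shows that $v$ has a left limit along $E$ at every point. These limits form a left-continuous function that satisfies \eqref{eq:holder} everywhere and equals $v$ at its Lebesgue points. A left-continuous representative is unique, so it does not depend on $s$.

If $\kappa_1<\infty$, apply what has been proved for each $s<1$, use $\kappa_s\le\kappa_0^{1-s}\kappa_1^s$ in \eqref{eq:a}, and let $s\nearrow1$. As $C_1$ and $C_2$ are continuous, this gives the case $s=1$.
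\end{proof}

\appendix
\section{The constants}\label{app}
By \eqref{eq:barrier}, the two terms in the middle of \eqref{eq:ba} are
\[
\Big(\frac{\kappa_s}{1+s}\Big)^{\frac{2+s}{3+2s}}N^{\frac{1+s}{6+4s}}
\qquad\text{and}\qquad
\Big(\frac{2(2+s)}{3(1+s)t}\Big)^{\frac{2+s}{3}}N^{\frac{1-s}{6}}.
\]
Insert $N$ from \eqref{eq:N}. In both terms the powers of $1+s$ add up to $-1$, and the first becomes $C_1(s)\kappa_s^{\frac{2+s}{3+2s}}\mu^{\frac{1+s}{3+2s}}$. In the second, the power of $2+s$ is $\frac{2+s}{3}+\frac{1-s}{6}=\frac{5+s}{6}$, and the power of $2$ is
\[
\frac{2+s}{3}+\frac{(3+s)(1-s)}{6(1+s)}=\frac{7+4s+s^2}{6(1+s)}=\frac{4+2s}{3+3s}-\frac{1-s}{6}.
\]
It therefore equals $C_2(s)\mu^{\frac{1-s}{3}}t^{-\frac{2+s}{3}}$.

\end{document}
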